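\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fs}{\mathfrak s}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear interactions on a closed surface]{Global well-posedness and scattering for Schr\"odinger equations with nonlinear interactions on a closed surface}
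\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation in $\R^3$ with a defocusing nonlinearity $|U|^{p-1}U$ concentrated on a smooth closed surface. The problem is energy-critical when $p=3$. Large global solutions were previously known only for the sphere, and only for radial data or for regular data and small powers.

We prove global well-posedness in the energy space and asymptotic completeness in $H^1$ for every $1<p<5$. This range contains the energy-critical power and an interval of energy-supercritical ones. The data are arbitrary, and the surface need not be symmetric, convex or star-shaped. On bounded sets the flow is Lipschitz in $L^2$, uniformly in time, and strong solutions remain strong.

The proof rests on two lower bounds for the quadratic form of the surface Duhamel operator. The first comes from a comparison with tangent planes, the second from Rellich's uniqueness theorem.
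\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary $\Sigma$, and suppose that $\R^3\setminus\overline\Omega$ is connected. Every smooth compact connected surface without boundary in $\R^3$ arises in this way. Let $\sigma$ be the surface measure on $\Sigma$. The subject of this paper is the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
i\p_tU+\Delta U=|u|^{p-1}u\,\sigma \quad\text{in }\R\times\R^3,\qquad u=U|_\Sigma,\\
U(0)=U_0,
\end{cases}
\end{equation}
with $p>1$. Thus $U$ is a free wave on both sides of $\Sigma$, and its normal derivative jumps by $|u|^{p-1}u$ across $\Sigma$. The mass $\|U\|_{L^2}^2$ and the energy
\[
E(U)=\frac12\int_{\R^3}|\nabla U|^2dX+\frac1{p+1}\int_\Sigma|u|^{p+1}d\sigma
\]
are formally conserved.

Two obstacles stand in the way of a large data theory.
\begin{itemize}
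\item[(i)] At small scales the problem has critical regularity $\frac32-\frac1{p-1}$. Hence the cubic equation is energy-critical, and for $p>3$ the conservation laws alone do not prevent concentration.
\item[(ii)] The surface encloses a cavity, in which it may confine waves. For a general $\Sigma$ the classical Morawetz multipliers produce surface terms without a sign.
\end{itemize}

We overcome both for all $1<p<5$. Our starting point is the approach of Garofalo and Staffilani \cite{GS} to nonlinear Neumann conditions in a half-space. They write the solution as a free evolution plus a boundary Duhamel term, and they express the mass of that term as a quadratic form in the boundary source. The kernel of the form is explicit, and a Fresnel integral determines its phase.

On a plane, this phase confines the quadratic form to a quadrant of $\C$. On a closed surface it does not: for the unit sphere, a constant density and wave number $k$, the form equals $4\pi e^{ik}\sin k/k$, whose argument sweeps the whole upper half-plane. The main point of this paper is that the defect is of lower order, by a margin large enough to pass the energy-critical power.

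\subsection{Motivation and references}

Equation \eqref{cp} models a medium whose nonlinear response is confined to a thin shell. Nonlinearities concentrated at a point have been studied at length, see \cite{AT,ADFT} and the survey \cite{Te}. Much less is known for surfaces.

The problem \eqref{cp} was introduced by Finco, Tentarelli and Teta \cite{FTT}, who restrict themselves to $\Sigma=\mathbb S^2$. They construct local strong solutions. These are global for small data, or in the defocusing case under a restriction on the power ($p<13/5$ in our notation). Chen and Huang \cite{CH} formulate the cubic problem for a general hypersurface. They prove global well-posedness in $H^1(\R^2)$ for a line and a circle, local well-posedness at high tangential regularity for a hyperplane, and global well-posedness for a sphere with \emph{radial} $H^1$ data. The results of \cite{GS} concern a flat boundary and powers up to the mass-critical one. To our knowledge, even local well-posedness of the cubic equation in $H^1(\R^3)$ was open for non-radial data on the sphere, and no scattering result was known for a closed surface. For comparison, when the nonlinearity acts in the bulk, defocusing energy-supercritical solutions can blow up in high dimensions \cite{MRRS}.

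Besides \cite{GS}, we draw on the following ideas. Harrop-Griffiths, Killip and Vi\c san \cite{HKV} used the sign of the boundary quadratic form to prove large data scattering for the cubic point nonlinearity on the line. Proposition \ref{P:global} is a substitute for their estimate in a setting where that sign is lost. An analogous sign was exploited by Lebeau and Schatzman \cite{LS} for the wave equation in a half-space. The sector property of $z\mapsto|z|^{p-1}z$ is familiar from the complex Ginzburg--Landau equation \cite{OY}. Our quadratic partitions of unity are those of the IMS localization formula \cite{CFKS}, and the use of time derivatives in place of space derivatives goes back to Kato \cite{Ka}. The derivation of the conservation laws from uniqueness and time reversal is standard, see \cite{Ca,CH}.

\section{Description of the work and statement of the results}

Throughout the paper
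\[
1<p<5,\qquad r=p+1\in(2,6).
\]
Points of $\R^3$ are denoted by $X,Y$. Capital letters $U,W,Z$ denote functions on $\R^3$, and $u,w,z$ are their traces on $\Sigma$. We write $L^s_x=L^s(\Sigma,\sigma)$, while $L^2$ and $H^s$ without a subscript refer to $\R^3$. Pairings $\ip{\cdot}{\cdot}$ are linear in the first slot. Constants may depend on $\Sigma$ and $p$. The energy space is
\[
\cE=\{U\in H^1:\ u\in L^r_x\},\qquad \|U\|_{\cE}=\|U\|_{H^1}+\|u\|_{L^r_x}.
\]
It coincides with $H^1$ when $p\le3$. We let $\cE_K=\{U\in\cE:\|U\|_{L^2}^2+E(U)\le K\}$.

\subsection{The surface Duhamel operator}

For $\Psi\in L^1(\R\times\Sigma)$ we set
\[
\Theta\Psi(t)=i\int_{-\infty}^te^{i(t-s)\Delta}(\Psi(s)\sigma)\,ds,\qquad
\cB\Psi=\int_\R e^{-is\Delta}(\Psi(s)\sigma)\,ds,
\]
the integrals being taken in $H^{-2}$. The solution of $i\p_tU+\Delta U=\Psi\sigma$ on $I=[t_0,t_1]$ is
\begin{equation}\label{duh}
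U(t)=e^{i(t-t_0)\Delta}U(t_0)-\Theta(\one_I\Psi)(t),\qquad t\in I.
\end{equation}
In particular,
\begin{equation}\label{duhB}
e^{-it_1\Delta}U(t_1)-e^{-it_0\Delta}U(t_0)=-i\cB(\one_I\Psi).
\end{equation}

\begin{definition}\label{D:adm}
We call $\Psi$ \emph{admissible} if it vanishes outside a bounded time interval, $\Theta\Psi\in L^\infty_tH^1$, and, for $s=2$ or for $s=r$, one has $\Psi\in L^2_tL^{s'}_x$ and $\Theta\Psi|_\Sigma\in L^2_tL^s_x$. In this case we define
\[
\cQ(\Psi)=\int_\R\int_\Sigma\Theta\Psi\ \overline\Psi\,d\sigma dt.
\]
\end{definition}

\subsection{Sector estimates}

We fix the exponents
\begin{equation}\label{exps}
\theta=1-\frac2{\max\{r,4\}}\in\Big[\frac12,\frac23\Big),\qquad
\ve=\frac14\Big(\frac23-\theta\Big),\qquad \frac1m=\frac{1+\ve}2.
\end{equation}
With $I_j=[j,j+1)$, we introduce the norm
\[
\|\Psi\|_*^2=\sum_{j\in\mathbb Z}\|\Psi\|^2_{L^{r'}_xL^m_t(I_j)}.
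\]
Here the time norm is taken first, and $m<2$. Our linear result is the following.

\begin{theorem}\label{T:sector}
Every admissible $\Psi$ satisfies
\begin{equation}\label{im}
2\Im\cQ(\Psi)=\|\cB\Psi\|_{L^2}^2.
\end{equation}
Moreover, for every $\delta>0$ there exists $C_\delta>0$ such that, for all admissible $\Psi$,
\begin{align}
\Re\cQ(\Psi)&\ge-\delta\,\|\cB\Psi\|^2_{L^2}-C_\delta\|\Psi\|_*^2,\label{sec1}\\
\Re\cQ(\Psi)&\ge-C_\delta\|\cB\Psi\|^2_{L^2}-\delta\,\|\Psi\|_*^2.\label{sec2}
\end{align}
\end{theorem}

The identity \eqref{im} is the counterpart on $\Sigma$ of the mass identity in \cite[Section 7]{GS}. We use \eqref{sec1} for the difference of two solutions, which resolves obstacle (i). We use \eqref{sec2} for a single solution, which resolves obstacle (ii).

\subsection{Well-posedness and scattering}

\begin{definition}\label{D:sol}
A \emph{mild solution} of \eqref{cp} on an interval is a function $U\in C_tL^2$ such that, on every compact subinterval $I$:
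\begin{itemize}
\item[(a)] $U\in L^\infty(I;\cE)$, and \eqref{duh} holds with $\Psi=|u|^{p-1}u$;
\item[(b)] $u\in L^r_xL^q_t(I)$ for every $q<\infty$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:gwp}
Let $1<p<5$. For every $U_0\in\cE$ the problem \eqref{cp} has a mild solution on $\R$, which is unique on every interval containing $0$. It belongs to $C(\R;\cE)$ and conserves mass and energy. For each $T>0$ the map $U_0\mapsto U$ is continuous from $\cE$ to $C([-T,T];\cE)$. Furthermore, if $U_0,\tilde U_0\in\cE_K$, then
\begin{align}
\int_\R\int_\Sigma|u|^{p+1}d\sigma dt&\le C(K),\label{mor}\\
\sup_{t\in\R}\|U(t)-\tilde U(t)\|_{L^2}&\le L(K)\|U_0-\tilde U_0\|_{L^2}.\label{lip}
\end{align}
\end{theorem}

\begin{theorem}\label{T:scat}
Let $1<p<5$. For every $U_0\in\cE$ there exist $U_\pm\in H^1$ such that
\[
\|U(t)-e^{it\Delta}U_\pm\|_{H^1}+\|u(t)\|_{L^r_x}\longrightarrow0\qquad\text{as }t\to\pm\infty.
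\]
The maps $U_0\mapsto U_\pm$ are homeomorphisms of $\cE$ onto $H^1$.
\end{theorem}

\begin{theorem}\label{T:reg}
Let $1<p<5$, and let $U_0\in\cE$ satisfy $-\Delta U_0+|u_0|^{p-1}u_0\,\sigma\in L^2$. Then $U(t)$ satisfies the same condition for every $t$, one has $\p_tU\in L^\infty(\R;L^2)$, and
\[
\sup_{t\in\R}\big(\|U(t)\|_{L^\infty(\R^3)}+\|U(t)\|_{H^2(\R^3\setminus\Sigma)}\big)<\infty.
\]
\end{theorem}

\begin{remark}
Uniqueness is asserted in the class of Definition \ref{D:sol}, and we do not claim it without (b). That condition is automatic when the trace is bounded on bounded time intervals. This is the case for the strong solutions in \cite{FTT} and the radial solutions in \cite{CH}. The restriction $p<5$ comes from Proposition \ref{P:gar}. We do not know what happens for $p\ge5$.
\end{remark}

\noindent\textbf{Organization of the paper.}
Section \ref{S:prep} contains the tools from the literature and some elementary facts. In Section \ref{S:layer} we prove two lower bounds at a fixed frequency, and in Section \ref{S:sector} we deduce Theorem \ref{T:sector} from them. Section \ref{S:apriori} contains the nonlinear a priori estimates. Theorems \ref{T:gwp}, \ref{T:scat} and \ref{T:reg} are proved in Sections \ref{S:well}, \ref{S:scat} and \ref{S:reg}.

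\section{Preparatory material}\label{S:prep}

\subsection{Traces}

The space $\cE$ is reflexive, and $C_0^\infty(\R^3)$ is dense in it. To see the density, replace $U$ by $U\min\{1,n/|U|\}$, cut off and mollify. The mollified traces are uniformly bounded and converge in $L^2_x$, hence in $L^r_x$. We set
\[
\cH=\{\phi\in L^{r'}_x:\ \phi\sigma\in H^{-1}\}\supset L^2_x.
\]
By density, the duality between $Z\in H^1_{\rm loc}$ and $\phi\sigma$ is given by
\begin{equation}\label{pair}
\ip{Z}{\phi\sigma}=\int_\Sigma z\overline\phi\,d\sigma
\end{equation}
whenever $\phi\in\cH$ and $z\in L^r_x$, or $\phi\in L^2_x$. Weak lower semicontinuity of the two terms of $E$ and uniform convexity give the implication
\begin{equation}\label{RR}
U_j\to U\text{ in }L^2,\quad \limsup E(U_j)\le E(U)<\infty\quad\Longrightarrow\quad U_j\to U\text{ in }\cE.
\end{equation}

The local smoothing estimate \cite{BK} states that $\|e^{it\Delta}f\|_{L^2(\R;H^{1/2}(\mathbb B))}\le C_{\mathbb B}\|f\|_{L^2}$ for every ball $\mathbb B\subset\R^3$. We apply it to $f$ and $\nabla f$. Since traces of $H^{3/2}$ functions lie in $H^1(\Sigma)\subset L^r_x$, we obtain the first, and by duality the second, of the bounds
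\begin{equation}\label{smooth}
\|e^{it\Delta}f\|_{L^2_tL^r_x}\le C\|f\|_{H^1},\qquad \|\cB\Psi\|_{H^{-1}}\le C\|\Psi\|_{L^2_tL^{r'}_x}.
\end{equation}

\begin{lemma}\label{L:pair}
Let $I=[t_0,t_1]$ and $s\in\{2,r\}$. Let $\Psi\in L^2_tL^{s'}_x$ vanish outside $I$. Suppose that $W\in C(I;L^2)\cap L^\infty(I;H^1)$ satisfies \eqref{duh} and that $w\in L^2(I;L^s_x)$. Then $\Psi$ is admissible, and
\begin{equation}\label{key}
\int_I\int_\Sigma w\overline\Psi\,d\sigma dt=\ip{e^{-it_0\Delta}W(t_0)}{\cB\Psi}-\cQ(\Psi).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta\Psi$ vanishes for $t<t_0$, equals $e^{i(t-t_0)\Delta}W(t_0)-W(t)$ on $I$, and is a free solution with datum in $H^1$ for $t>t_1$. Admissibility follows from \eqref{smooth}. Pairing the trace of \eqref{duh} with $\Psi$ gives \eqref{key}.
\end{proof}

\subsection{The resolvent}

For $\la\in\R$, let $R(\la)=(-\Delta-\la-i0)^{-1}$. Its kernel is $e^{i\sqrt\la|X-Y|}/(4\pi|X-Y|)$, with $\sqrt\la=i\sqrt{|\la|}$ for $\la<0$. For $\mu\in H^{-1}$ supported in $\Sigma$ we set
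\[
\fs_\la(\mu)=\ip{R(\la)\mu}{\mu},
\]
and we abbreviate $\fs_\la(\phi\sigma)$ to $\fs_\la(\phi)$. One has $\fs_\la\ge0$ for $\la\le0$, and
\begin{equation}\label{far}
\Im\fs_{k^2}(\mu)=\frac k{16\pi^2}\int_{\mathbb S^2}|\hat\mu(k\omega)|^2d\omega\ge0,\qquad k>0.
\end{equation}

We use three published results.
\begin{itemize}
\item[(A)] (\cite{GSm,HT}) For $k\ge2$, the operator with kernel $e^{ik|X-Y|}/|X-Y|$ has norm at most $Ck^{-1/2}\log k$ on $L^2(\Sigma)$.
\item[(B)] (\cite{Ho}) Let $\psi$ be real and smooth, and let $b$ be a smooth function supported in a rectangle of $\R^2$ on which $|\p_x\p_y\psi|\ge c>0$. For $\kappa\ge1$, the operator with kernel $e^{i\kappa\psi(x,y)}b(x,y)$ has norm at most $C\kappa^{-1/2}$ on $L^2(\R)$. The constant depends only on $c$, the rectangle, and bounds on finitely many derivatives of $\psi$ and $b$.
\item[(C)] (Rellich's theorem, \cite[Chapter 2]{CK}) An outgoing solution of $\Delta Z+k^2Z=0$, $k>0$, in a connected exterior domain vanishes identically if its far field pattern vanishes.
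\end{itemize}

Let $\hat\Psi(\la)=\int e^{i\la t}\Psi(t)dt$. The next lemma concerns Schwartz functions of $t$ with values in $\cH$.

\begin{lemma}\label{L:planch}
If $\Psi\in\mathscr S(\R;\cH)$, then $\Theta\Psi$ is bounded and smooth with values in $H^1$. The form $\cQ(\Psi):=\int\ip{\Theta\Psi(t)}{\Psi(t)\sigma}dt$ satisfies \eqref{im}, and
\begin{equation}\label{planch}
\cQ(\Psi)=\frac1{2\pi}\int_\R\fs_\la(\hat\Psi(\la))\,d\la.
\end{equation}
\end{lemma}

\begin{proof}
All time derivatives of $Z=\Theta\Psi$ are bounded in $H^{-1}$. Since $\Delta Z=-i\p_tZ-\Psi\sigma$, they are bounded in $H^1$. The same equation gives
\[
\frac d{dt}\|Z\|^2_{L^2}=2\Im\ip{Z}{\Psi\sigma}.
\]
The function $e^{-it\Delta}Z(t)$ tends to $0$ as $t\to-\infty$ and to $i\cB\Psi$ as $t\to\infty$. This holds in $H^{-1}$, hence in $L^2$ by interpolation, and \eqref{im} follows.

To obtain \eqref{planch}, insert the factor $e^{-\gamma(t-s)}$, $\gamma>0$, in the definition of $\Theta$. The resulting multiplier in $\la$ is $(-\Delta-\la-i\gamma)^{-1}$. Apply Plancherel's theorem and let $\gamma\to0^+$. The limit is justified because the resolvent maps $H^{-1}_{\rm comp}$ to $H^1_{\rm loc}$, continuously up to the real axis and with polynomial bounds.
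\end{proof}

\subsection{The truncated nonlinearity}

For $0<M\le\infty$ and $z\in\C$, let
\[
a(z)=\min\{|z|,M\}^{p-1},\quad N(z)=a(z)z,\quad G(z)=a(z)^{1/2}z,\quad F(z)=\int_0^{|z|}a(s)s\,ds.
\]
We set $E_M(U)=\frac12\|\nabla U\|_{L^2}^2+\int_\Sigma F(u)d\sigma$, so that $E_M\le E_\infty=E$. With $w=z-\tilde z$ and $v=\max\{a(z),a(\tilde z)\}$, we have
\begin{gather}
\Re\big[(N(z)-N(\tilde z))\overline w\big]\ge\tfrac12v|w|^2,\quad
|N(z)-N(\tilde z)|\le pv|w|,\quad |G(z)-G(\tilde z)|\le pv^{1/2}|w|,\label{el1}\\
\min\{|z|,M\}^r\le|G(z)|^2\le rF(z),\qquad |N(z)||\tilde z|\le|G(z)|^2+|G(\tilde z)|^2.\label{el2}
\end{gather}
Indeed, the left-hand side of the first inequality equals
\[
\tfrac12(a(z)+a(\tilde z))|w|^2+\tfrac12(a(z)-a(\tilde z))(|z|^2-|\tilde z|^2).
\]
The others follow because $a(s)$ is nondecreasing and $a(s)s^{1-p}$ is nonincreasing for $s>0$.

\section{Lower bounds for the single layer operator}\label{S:layer}

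\subsection{The plane}

Suppose for a moment that $\Sigma$ is the plane $\R^2$. As in \cite{GS}, the trace of $\Theta$ is then the convolution in time with $i(4\pi it)^{-1/2}\one_{t>0}\,e^{it\Delta_x}$. The Fresnel integral gives its multiplier:
\begin{equation}\label{flat}
\frac{e^{i\pi/4}}{2\sqrt\pi}\int_0^\infty\frac{e^{it(\la-|\xi|^2)}}{\sqrt t}\,dt
=\frac12(|\xi|^2-\la)_+^{-1/2}+\frac i2(\la-|\xi|^2)_+^{-1/2}.
\end{equation}
This is the Fourier transform in $\R^2$ of $e^{i\sqrt\la|x|}/(4\pi|x|)$. Its real and imaginary parts are both nonnegative.

\subsection{High frequencies}

Fix $\beta_0\in C_0^\infty((-2,2))$ with $0\le\beta_0\le1$ and $\beta_0=1$ on $[-1,1]$. Let $\beta(s)=\beta_0(s)-\beta_0(2s)$.

\begin{lemma}\label{L:osc}
Let $\Gamma$ be $\Sigma$ or a plane. There exists $\rho_0>0$ such that, for $k\ge1$ and $0<\rho\le\rho_0$, the operator with kernel
\[
e^{\pm ik|X-Y|}|X-Y|^{-1}\beta(|X-Y|/\rho)
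\]
has norm at most $C(\rho/k)^{1/2}$ on $L^2(\Gamma)$.
\end{lemma}

\begin{proof}
If $k\rho\le1$, Schur's test gives the bound $C\rho\le C(\rho/k)^{1/2}$. Let $k\rho>1$. By bounded overlap, we may restrict $X$ and $Y$ to a ball of radius $4\rho$ centered on $\Gamma$. Write $\Gamma$ as a graph over the tangent plane at the center, and dilate by $\rho^{-1}$. The operator becomes $\rho$ times an operator on $L^2(\R^2)$ with kernel $e^{\pm ik\rho\psi(x,y)}b(x,y)$. The amplitude $b$ is uniformly smooth and is supported in a fixed compact set on which $|x-y|\ge\frac14$. On that set, $\psi=|x-y|+O(\rho^2)$ in $C^\infty$.

After a finite partition of unity and a rotation, we may assume that $b$ is supported in a small box where $|x_1-y_1|\ge|x-y|/2$. Since $\p_{x_2}\p_{y_2}|x-y|=-(x_1-y_1)^2/|x-y|^3$, we have $|\p_{x_2}\p_{y_2}\psi|\ge c$ there if $\rho_0$ is small. Apply (B) for fixed $x_1,y_1$, and integrate in these bounded variables. This gives the bound $C\rho(k\rho)^{-1/2}$.
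\end{proof}

\begin{proposition}\label{P:gar}
For every $0<\delta\le1$ there exists $C_\delta$ such that, for all $\la\in\R$ and $\phi\in\cH$,
\[
\Re\fs_\la(\phi)+\delta\Im\fs_\la(\phi)\ge-C_\delta\langle\la\rangle^{-2\ve}\|\phi\|^2_{L^{r'}_x}.
\]
\end{proposition}

\begin{proof}
For $\la\le0$ there is nothing to prove. For $0<\la\le k_0^2$, the form $\Re\fs_\la-\fs_0$ has a kernel bounded by $k_0$, and $\fs_0,\Im\fs_\la\ge0$. We may therefore assume that $\la=k^2$ with $k$ large. Constants in this proof depend on $\delta$.

\smallskip
\noindent\emph{Step 1: removal of the singularity.} Let
\[
T(\rho)=\frac{\cos k\rho+\delta\sin k\rho-e^{-k\rho/\delta}}{4\pi\rho}.
\]
This function is bounded and continuous, and
\begin{equation}\label{Tb}
|T(\rho)|\le C/\rho,\qquad|T'(\rho)|\le Ck/\rho.
\end{equation}
Since $\fs_{-k^2/\delta^2}\ge0$, we have
\[
\Re\fs_\la(\phi)+\delta\Im\fs_\la(\phi)\ge\iint T(|X-Y|)\phi(Y)\overline{\phi(X)}\,d\sigma d\sigma.
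\]
By \eqref{flat}, the Fourier transform of $T(|x|)$ in $\R^2$ is
\[
\tfrac12\Big[(|\xi|^2-k^2)_+^{-1/2}+\delta(k^2-|\xi|^2)_+^{-1/2}-(|\xi|^2+k^2/\delta^2)^{-1/2}\Big].
\]
It is integrable. It is nonnegative for $|\xi|>k$, and also for $|\xi|<k$, where $\delta/k$ separates the last two terms. Thus $T(|x|)$ is a positive definite function on $\R^2$.

The kernel $e^{-k\rho/\delta}/\rho$, multiplied by any bounded function, has norm $O(1/k)$ on $L^2$ by Schur's test. Hence Lemma \ref{L:osc} and summation over dyadic scales give, on $\Sigma$ and on a plane,
\begin{equation}\label{T22}
\|T\beta(\cdot/\rho)\|_{2\to2}+\|T\beta_0(\cdot/\rho)\|_{2\to2}\le C(\rho/k)^{1/2},\qquad 1/k\le\rho\le\rho_0.
\end{equation}
Here a function of $|X-Y|$ is identified with the corresponding integral operator.

\smallskip
\noindent\emph{Step 2: a positive model.} Let $\ell=k^{-1/3}$. Choose points $A_\alpha\in\Sigma$ and functions $\chi_\alpha\ge0$, supported in the balls $|X-A_\alpha|<\ell$, with bounded overlap and Lipschitz constants $O(1/\ell)$, such that $\sum\chi_\alpha^2=1$ on $\Sigma$. Let $\pi_\alpha$ be the orthogonal projection onto the tangent plane at $A_\alpha$, and define
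\[
P(X,Y)=\sum_\alpha\chi_\alpha(X)\chi_\alpha(Y)\,T(|\pi_\alpha(X-Y)|).
\]
By Step 1, $P$ is a positive semidefinite kernel. Let $r_1=\max\{r,4\}$. Since $\|\phi\|_{L^{r_1'}_x}\le C\|\phi\|_{L^{r'}_x}$ and $k^{\theta-2/3}=\la^{-2\ve}$, it suffices to prove
\begin{equation}\label{goal}
\|T-P\|_{r_1'\to r_1}\le Ck^{\theta-2/3}.
\end{equation}
We will use the Riesz--Thorin inequality $\|\cdot\|_{r_1'\to r_1}\le\|\cdot\|_{1\to\infty}^\theta\|\cdot\|_{2\to2}^{1-\theta}$.

\smallskip
\noindent\emph{Step 3: short distances.} Write $\rho=|X-Y|$ and $D=T\beta_0(\cdot/2\ell)-P$. Since $\rho\le2\ell$ on the support of $\chi_\alpha\otimes\chi_\alpha$,
\begin{align*}
D(X,Y)={}&\tfrac12T(\rho)\beta_0(\rho/2\ell)\sum_\alpha(\chi_\alpha(X)-\chi_\alpha(Y))^2\\
&+\sum_\alpha\chi_\alpha(X)\chi_\alpha(Y)\big[T(\rho)-T(|\pi_\alpha(X-Y)|)\big].
\end{align*}
The first term is at most $C\rho^{-1}(\rho/\ell)^2\one_{\rho\le4\ell}\le C/\ell$ in modulus. In the second, the component of $X-Y$ normal to $\Sigma$ at $A_\alpha$ is $O(\ell\rho)$. Hence $0\le\rho-|\pi_\alpha(X-Y)|\le C\ell^2\rho$, and \eqref{Tb} bounds this term by $Ck\ell^2=C/\ell$. Therefore
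\[
\|D\|_{1\to\infty}\le Ck^{1/3}.
\]
On $L^2$ we estimate the two parts of $D$ separately by \eqref{T22}. For $P$ we use the planar case in each chart $\pi_\alpha$, whose area element is comparable to $1$, together with $\sum\|\chi_\alpha\phi\|_{L^2_x}^2=\|\phi\|^2_{L^2_x}$. This gives
\[
\|D\|_{2\to2}\le C(\ell/k)^{1/2}=Ck^{-2/3}.
\]
Interpolation yields $\|D\|_{r_1'\to r_1}\le Ck^{\theta-2/3}$.

\smallskip
\noindent\emph{Step 4: long distances.} Let $\rho_j=2^j\ell$, and let $n$ be the largest integer with $\rho_n\le\rho_0$. Then
\[
T-P-D=\sum_{j=2}^nT\beta(\cdot/\rho_j)+T\,\big(1-\beta_0(\cdot/\rho_n)\big).
\]
By \eqref{Tb} and \eqref{T22}, the $j$-th term has $r_1'\to r_1$ norm at most $C\rho_j^{-\theta}(\rho_j/k)^{(1-\theta)/2}$. Since $\theta>\frac13$, these bounds sum to at most
\[
C\ell^{(1-3\theta)/2}k^{-(1-\theta)/2}=Ck^{\theta-2/3}.
\]
The last term has a bounded kernel. By (A) and \eqref{T22}, its norm on $L^2$ is $O(k^{-1/2}\log k)$. Its $r_1'\to r_1$ norm is thus $O((k^{-1/2}\log k)^{1-\theta})$, which is $O(k^{\theta-2/3})$, again because $\theta>\frac13$. This proves \eqref{goal}.
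\end{proof}

\subsection{Bounded frequencies}

The next result is the only place where we use that $\R^3\setminus\overline\Omega$ is connected.

\begin{proposition}\label{P:rel}
For all $\Lambda,\delta>0$ there exists $C>0$ such that, for $\la\le\Lambda$ and $\phi\in\cH$,
\[
\Re\fs_\la(\phi)+C\Im\fs_\la(\phi)\ge-\delta\|\phi\sigma\|^2_{H^{-2}}.
\]
\end{proposition}

\begin{proof}
Only $0\le\la\le\Lambda$ needs proof. For $\mu$ supported in $\Sigma$, write
\begin{equation}\label{split}
\fs_\la(\mu)=\|\mu\|^2_{H^{-1}}+\ip{(R(\la)-R(-1))\mu}{\mu}.
\end{equation}
The multiplier of $R(\la)-R(-1)$ is $O(|\xi|^{-4})$ at infinity, and its low frequency part has a smooth kernel that depends continuously on $\la\in[0,\Lambda]$. Hence the last term in \eqref{split} is jointly continuous in $\la$ and $\mu\in H^{-2}$, and it is $O(\|\mu\|_{H^{-2}}^2)$.

If the statement fails, there exist $\la_j\to\la\in[0,\Lambda]$ and $\mu_j=\phi_j\sigma$, with $\phi_j\in\cH$ and $\|\mu_j\|_{H^{-2}}=1$, such that
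\[
\Re\fs_{\la_j}(\mu_j)+j\Im\fs_{\la_j}(\mu_j)<-\delta.
\]
By \eqref{far} and \eqref{split}, the sequence $\mu_j$ is bounded in $H^{-1}$ and $\Im\fs_{\la_j}(\mu_j)\to0$. Along a subsequence, $\mu_j\to\mu$ weakly in $H^{-1}$. The convergence is strong in $H^{-2}$, since the supports lie in $\Sigma$. From \eqref{split} we obtain
\[
\Re\fs_\la(\mu)\le-\delta,\qquad\Im\fs_\la(\mu)=0.
\]
Since $\fs_0\ge0$, we must have $\la>0$. By \eqref{far}, the function $Z=R(\la)\mu\in H^1_{\rm loc}$ has zero far field pattern. By (C) it vanishes outside $\overline\Omega$, so its trace on $\Sigma$ is zero. Now \eqref{pair} gives $\ip Z{\mu_j}=0$ for all $j$. Hence $\fs_\la(\mu)=\ip Z\mu=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:sector}}\label{S:sector}

\noindent\emph{Step 1: reduction to smooth sources.} Let $\Psi$ be admissible, and let $\Psi_h$, $0<h\le1$, be its convolution in time with a standard mollifier. Then $\Theta\Psi_h$ is smooth in time with values in $H^1$. Since $\Psi_h\sigma=-(i\p_t+\Delta)\Theta\Psi_h$, we have $\Psi_h\in C_0^\infty(\R;\cH)$. By \eqref{pair}, the two definitions of $\cQ(\Psi_h)$ agree, and $\cQ(\Psi_h)\to\cQ(\Psi)$ as $h\to0$.

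Next, $\cB\Psi\in H^1$, because $\Theta\Psi(t)=ie^{it\Delta}\cB\Psi$ for large $t$. As $\cB\Psi_h$ is an average of $e^{-i\tau\Delta}\cB\Psi$ over $|\tau|\le h$, it converges to $\cB\Psi$ in $L^2$. Finally, $\|\Psi_h\|_*\le3\|\Psi\|_*$. It is therefore enough to prove the theorem for $\Psi\in\mathscr S(\R;\cH)$, for which \eqref{im} is contained in Lemma \ref{L:planch}.

\smallskip
\noindent\emph{Step 2: localization in time.} Fix a real $\chi\in C_0^\infty((-1,1))$ with $\int\chi^2=1$, and let $\chi_\tau=\chi(\cdot-\tau)$. Then $\int\chi_\tau(t)\chi_\tau(s)d\tau=\omega(t-s)$, where $\omega$ is smooth, even, compactly supported, and $\omega(0)=1$. Consequently
\begin{equation}\label{ims}
\cQ(\Psi)=\int_\R\cQ(\chi_\tau\Psi)\,d\tau+\ip{\cR*\Psi}{\Psi},
\end{equation}
where $\cR*$ denotes convolution in $t$ and integration over $Y\in\Sigma$ against the kernel
\[
\cR(t,X,Y)=i\,\one_{t>0}\,(1-\omega(t))\,(4\pi it)^{-3/2}e^{i|X-Y|^2/4t}.
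\]
Since $1-\omega(t)=O(t^2)$, this kernel is continuous on $\R\times\Sigma\times\Sigma$ and is $O(\langle t\rangle^{-3/2})$. Hence the norm
\[
\tn{\cR}=\sum_j\sup_{I_j\times\Sigma\times\Sigma}|\cR|
\]
is finite, and $\tn{\cR(\cdot-h)-\cR}$ is bounded in $h$ and tends to $0$ as $h\to0$. For any kernel $\cR$, Young's inequality for sequences gives
\begin{equation}\label{tail}
|\ip{\cR*\Psi}{\Psi}|\le C\tn{\cR}\sum_j\|\Psi\|^2_{L^1(I_j\times\Sigma)}\le C\tn{\cR}\,\|\Psi\|_*^2.
\end{equation}

Let $\cQ_\delta=\Re\cQ+\delta\Im\cQ$, with $0<\delta\le1$. Since $r'\le2$, Minkowski's inequality gives
\[
\int\langle\la\rangle^{-2\ve}\|\hat\Psi(\la)\|^2_{L^{r'}_x}d\la\le C\|\Psi\|^2_{L^{r'}_xH^{-\ve}_t}.
\]
We apply \eqref{planch}, Proposition \ref{P:gar} and this inequality to each $\chi_\tau\Psi$ in \eqref{ims}, and find
\begin{equation}\label{loc}
\cQ_\delta(\Psi)\ge-C_\delta\int_\R\|\chi_\tau\Psi\|^2_{L^{r'}_xH^{-\ve}_t}d\tau-2|\ip{\cR*\Psi}{\Psi}|.
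\end{equation}
By \eqref{exps}, $L^m(\R)\subset H^{-\ve/2}(\R)$. Thus \eqref{loc} and \eqref{tail} give $\cQ_\delta(\Psi)\ge-C_\delta\|\Psi\|_*^2$. In view of \eqref{im}, this proves \eqref{sec1}.

\smallskip
\noindent\emph{Step 3: high temporal frequencies.} Fix $\zeta\in\mathscr S(\R)$ such that $\hat\zeta$ is even, $0\le\hat\zeta\le1$, $\hat\zeta=1$ on $[-1,1]$, and $\hat\zeta=0$ outside $[-2,2]$. For $\Lambda\ge1$, let $\zeta_\Lambda=\Lambda\zeta(\Lambda\,\cdot)$ and $\Pi\Psi=\Psi-\zeta_\Lambda*\Psi$. We claim that
\begin{equation}\label{high}
\cQ_1(\Pi\Psi)\ge-o(1)\|\Psi\|^2_*\qquad\text{as }\Lambda\to\infty,
\end{equation}
uniformly in $\Psi$. For a scalar function $f$ supported in $I_j$,
\[
\|\chi_\tau\Pi f\|_{H^{-\ve}}\le C\Lambda^{-\ve/2}\langle j-\tau\rangle^{-2}\|f\|_{L^m}.
\]
Indeed, for $|j-\tau|\le3$ we use $\|\Pi f\|_{H^{-\ve}}\le\Lambda^{-\ve/2}\|f\|_{H^{-\ve/2}}$. For $|j-\tau|>3$ we use $\chi_\tau\Pi f=-\chi_\tau(\zeta_\Lambda*f)$ and $|\zeta_\Lambda(t)|\le C\Lambda^{-1}t^{-2}$. Summing over $j$ and taking the $L^{r'}_x$ norm, we obtain
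\[
\int_\R\|\chi_\tau\Pi\Psi\|^2_{L^{r'}_xH^{-\ve}_t}d\tau\le C\Lambda^{-\ve}\|\Psi\|_*^2.
\]
Moreover, $\ip{\cR*\Pi\Psi}{\Pi\Psi}=\ip{(\Pi^2\cR)*\Psi}{\Psi}$, and
\[
\tn{\Pi^2\cR}\le C\tn{\Pi\cR}\le C\int|\zeta_\Lambda(h)|\,\tn{\cR-\cR(\cdot-h)}\,dh\longrightarrow0.
\]
Now \eqref{high} follows from \eqref{loc}, applied to $\Pi\Psi$, and \eqref{tail}.

\smallskip
\noindent\emph{Step 4: proof of \eqref{sec2}.} Given $\delta>0$, fix $\Lambda$ so that the term $o(1)$ in \eqref{high} is at most $\delta/2$. The function $\vartheta(\la)=1-(1-\hat\zeta(\la/\Lambda))^2$ takes values in $[0,1]$ and vanishes for $|\la|>2\Lambda$. By \eqref{planch},
\[
\cQ(\Psi)=\cQ(\Pi\Psi)+\frac1{2\pi}\int\vartheta(\la)\,\fs_\la(\hat\Psi(\la))\,d\la.
\]
Both terms on the right have nonnegative imaginary part. Given $\delta'>0$, Proposition \ref{P:rel} thus provides $C'$ such that
\[
\Re\cQ(\Psi)+(1+C')\Im\cQ(\Psi)\ge-\frac\delta2\|\Psi\|_*^2-\delta'\int_{|\la|\le2\Lambda}\|\hat\Psi(\la)\sigma\|^2_{H^{-2}}d\la.
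\]
By Plancherel's theorem in the Hilbert space $H^{-2}$, the last integral is at most
\[
C\|\zeta_{2\Lambda}*\Psi\sigma\|^2_{L^2_tH^{-2}}\le C\|\zeta_{2\Lambda}*\Psi\|^2_{L^2_tL^1_x}\le C_\Lambda\sum_j\|\Psi\|^2_{L^1(I_j\times\Sigma)}\le C_\Lambda'\|\Psi\|_*^2.
\]
Choosing $\delta'=\delta/(2C'_\Lambda)$ and using \eqref{im}, we obtain \eqref{sec2}.\qed

\section{A priori estimates}\label{S:apriori}

All constants in this section are independent of $M\in(0,\infty]$. An \emph{$M$-solution with bound $K$} on a compact interval $I$ is a function $U\in C(I;L^2)$ which satisfies \eqref{duh} with $\Psi=N(u)$, and such that
\[
\|U(t)\|^2_{L^2}+E_M(U(t))\le K,\qquad t\in I.
\]
When $M=\infty$ we also require (b) in Definition \ref{D:sol}. Lemma \ref{L:pair} applies to $M$-solutions and to their differences, with $s=2$ if $M<\infty$ and $s=r$ if $M=\infty$.

By \eqref{el2} and H\"older's inequality,
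\begin{equation}\label{Gb}
\|G(u(t))\|^2_{L^2_x}\le rK,\qquad\|N(u(t))\|_{L^{r'}_x}\le C(K).
\end{equation}
By density, the equation may be tested with $U(t')$ for any $t'\in I$. Using \eqref{el2}, we find $|\ip{\p_tU(t)}{U(t')}|\le CK$. Integrating $\ip{\p_tU}{U(t+h)-U(t)}$ over $[t,t+h]$ then gives
\begin{equation}\label{holder}
\|U(t+h)-U(t)\|^2_{L^2}\le CK|h|.
\end{equation}

Let $u_M=\min\{|u|,M\}$. With $q_0=\max\{2r,(p-1)/\ve\}$, we define
\[
\cY(U,I)=\sup\big\{\|u_M\|_{L^r_xL^{q_0}_t(J)}:\ J\subset I\text{ an interval},\ |J|\le1\big\}.
\]
This quantity is finite for every $M$-solution. Since $\frac1{r'}=\frac{p-1}{2r}+\frac12$ and $\frac1m=\frac\ve2+\frac12$, H\"older's inequality on each $I_j\cap I$ gives
\begin{equation}\label{hold}
\|\one_I\,a(u)^{1/2}f\|_*\le\cY(U,I)^{\frac{p-1}2}\|f\|_{L^2(I\times\Sigma)}.
\end{equation}

\subsection{Differences of solutions}

\begin{proposition}\label{P:diff}
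There exist $\eta_0,C_0>0$ with the following property. If $U,\tilde U$ are $M$-solutions on $I=[t_0,t_1]$, and $\cY(U,I),\cY(\tilde U,I)\le\eta_0$, then
\[
\sup_{t\in I}\|U(t)-\tilde U(t)\|_{L^2}+\|G(u)-G(\tilde u)\|_{L^2(I\times\Sigma)}\le C_0\|U(t_0)-\tilde U(t_0)\|_{L^2}.
\]
The same holds with $t_1$ in place of $t_0$ on the right-hand side.
\end{proposition}

\begin{proof}
Let $W=U-\tilde U$, $\Psi=\one_I(N(u)-N(\tilde u))$ and $v=\max\{a(u),a(\tilde u)\}$. Set
\[
A=\|W(t_0)\|_{L^2},\qquad b=\|\cB\Psi\|_{L^2},\qquad D=\Re\iint w\overline\Psi.
\]
By \eqref{el1} and \eqref{hold},
\[
\iint_{I\times\Sigma}v|w|^2\le2D,\qquad\Big|\Im\iint w\overline\Psi\Big|\le2pD,\qquad\|\Psi\|_*^2\le8p^2\eta_0^{p-1}D.
\]
The real part of \eqref{key}, together with \eqref{sec1} for $\delta=1/(16p)$, gives
\[
D\le Ab+\delta b^2+8p^2C_\delta\eta_0^{p-1}D.
\]
We fix $\eta_0$ so that the last coefficient is $\frac12$. Then $D\le2Ab+2\delta b^2$. The imaginary part of \eqref{key}, together with \eqref{im}, now gives
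\[
\tfrac12b^2\le Ab+2pD\le(1+4p)Ab+\tfrac14b^2.
\]
Hence $b\le4(1+4p)A$ and $D\le CA^2$. The bound on $G(u)-G(\tilde u)$ follows from \eqref{el1}, and $\|W(t_1)\|_{L^2}\le A+b$ by \eqref{duhB}. We may replace $t_1$ by any $t\in I$. The last assertion follows from the symmetry $U(t)\mapsto\overline{U(-t)}$.
\end{proof}

\subsection{Integrability of the trace}

Applied to a solution and its time translates, Proposition \ref{P:diff} improves its own hypothesis.

\begin{proposition}\label{P:local}
Let $U$ be an $M$-solution with bound $K$ on a compact interval $J$ with $|J|\le1$. For every $r<q<\infty$,
\begin{equation}\label{local}
\|u_M\|_{L^r_xL^q_t(J)}\le C(K,q)\Big(\int_J\int_\Sigma|G(u)|^2d\sigma dt\Big)^{1/q}.
\end{equation}
\end{proposition}

\begin{proof}
Let $J=[t_0,t_0+\tau]$, $g=\one_JG(u)$ and $\gamma=\|g\|^2_{L^2(\R\times\Sigma)}$. Suppose first that $\cY(U,J)\le\eta_0$. For $0<h<\tau$, apply Proposition \ref{P:diff} to $U$ and $U(\cdot+h)$ on $[t_0,t_0+\tau-h]$, and use \eqref{holder}. The two remaining intervals of length $h$ are controlled by \eqref{Gb}, as is the case $h\ge\tau$. We obtain
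\[
\|g(\cdot+h)-g\|^2_{L^2(\R\times\Sigma)}\le C\min\{K|h|,\gamma\},\qquad h\in\R.
\]
Let $s=\frac12-\frac r{2q}\in(0,\frac12)$. By \eqref{el2} and the embedding $\dot H^s(\R)\subset L^{2q/r}(\R)$, applied at each point of $\Sigma$,
\begin{equation}\label{boot}
\|u_M\|^r_{L^r_xL^q_t(J)}\le\|g\|^2_{L^2_xL^{2q/r}_t}\le C_q\int_\R\frac{\min\{K|h|,\gamma\}}{|h|^{1+2s}}dh\le C'_qK^{1-r/q}\gamma^{r/q}.
\end{equation}
Since $\gamma\le rK\tau$, the choice $q=q_0$ proves the implication
\[
\cY(U,J)\le\eta_0\quad\Longrightarrow\quad\cY(U,J)\le CK^{1/r}\tau^{1/q_0}.
\]
Choose $\tau(K)\le1$ so that the right-hand side is at most $\eta_0/2$ for $\tau\le\tau(K)$. By dominated convergence, $\tau\mapsto\cY(U,[t_0,t_0+\tau])$ is continuous and vanishes at $\tau=0$. It follows that $\cY\le\eta_0/2$ on every interval of length at most $\tau(K)$. Thus \eqref{boot} holds on every such interval. A general $J$ is the union of at most $1+1/\tau(K)$ of them, and the triangle inequality gives \eqref{local}.
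\end{proof}

\subsection{A global space-time bound}

\begin{proposition}\label{P:global}
If $U$ is an $M$-solution with bound $K$ on a compact interval $I$ of any length, then
\[
D:=\int_I\int_\Sigma|G(u)|^2d\sigma dt\le C(K).
\]
\end{proposition}

\begin{proof}
Let $\Psi=\one_IN(u)=\one_Ia(u)^{1/2}G(u)$. Then $\iint u\overline\Psi=D$, and $\|\cB\Psi\|_{L^2}\le2\sqrt K$ by \eqref{duhB}. From \eqref{local} and \eqref{Gb} we see that $\cY(U,I)$ is bounded in terms of $K$ alone. Hence \eqref{hold} gives $\|\Psi\|_*^2\le C_1(K)D$. Now \eqref{key} and \eqref{sec2} yield
\[
D\le2K-\Re\cQ(\Psi)\le2K+4KC_\delta+\delta C_1(K)D.
\]
Since $D$ is finite, it suffices to take $\delta=1/(2C_1(K))$.
\end{proof}

\section{Well-posedness}\label{S:well}

\begin{proof}[Proof of Theorem \ref{T:gwp}]
Let $U_0\in\cE_K$.

\smallskip
\noindent\emph{Step 1: the truncated problem.} Fix $M<\infty$, and let $P_n$ be the Fourier projection onto $|\xi|\le n$. The problem
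\[
i\p_tU^n+\Delta U^n=P_n(N(u^n)\sigma),\qquad U^n(0)=P_nU_0,
\]
is an ordinary differential equation in $P_nL^2$ with a globally Lipschitz vector field. It conserves the mass and $E_M$. Moreover $E_M(P_nU_0)\to E_M(U_0)$, since $F$ grows quadratically.

Thus $U^n$ is bounded in $L^\infty_tH^1$, and $\p_tU^n$ is bounded in $L^\infty_tH^{-1}$. A subsequence converges weakly in $H^1$ for every $t$. Since the trace map $H^1\to L^2_x$ is compact, the traces converge in $L^2_x$, and we can pass to the limit in the equation. The limit $U^M$ belongs to $C_tL^2$, satisfies \eqref{duh} with $\Psi=N(u^M)$, and obeys
\[
\|U^M(t)\|_{L^2}\le\|U_0\|_{L^2},\qquad E_M(U^M(t))\le E(U_0),\qquad t\in\R.
\]
It is therefore an $M$-solution with bound $K$ on every compact interval.

\smallskip
\noindent\emph{Step 2: existence.} By \eqref{holder}, there is a sequence $M\to\infty$ along which $U^M(t)\to U(t)$ weakly in $H^1$ for every $t$, with $U\in C_tL^2$. The traces converge in $L^2_x$ for every $t$. Passing to a subsequence, they also converge almost everywhere in $\R\times\Sigma$. By \eqref{Gb} and Vitali's theorem, the truncated nonlinearities converge to $|u|^{p-1}u$ in $L^1_{\rm loc}(\R\times\Sigma)$. Hence $U$ satisfies \eqref{duh}. By weak lower semicontinuity and Fatou's lemma,
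\begin{equation}\label{ineq}
\|U(t)\|_{L^2}\le\|U_0\|_{L^2},\qquad E(U(t))\le E(U_0),\qquad t\in\R.
\end{equation}
Fatou's lemma and Proposition \ref{P:local} give (b) in Definition \ref{D:sol}. So $U$ is a global mild solution.

\smallskip
\noindent\emph{Step 3: uniqueness and conservation.} From now on $M=\infty$. On a compact interval, every mild solution is an $\infty$-solution with some bound. Suppose that two mild solutions agree at $t_0$. By (b) and dominated convergence, both have $\cY\le\eta_0$ on a small interval about $t_0$. By Proposition \ref{P:diff} they agree there. The set of times at which they agree is thus open and closed, which proves uniqueness.

Now carry out Steps 1 and 2 from the datum $U(t)$ at time $t$. By uniqueness we recover $U$, and so the inequalities \eqref{ineq} also hold in the opposite direction. Mass and energy are therefore conserved.

\smallskip
\noindent\emph{Step 4: global bounds.} Since $|G(u)|^2=|u|^{p+1}$, the estimate \eqref{mor} is Proposition \ref{P:global}. Let $U_0,\tilde U_0\in\cE_K$. By \eqref{local} there exists $\eta(K)>0$ such that $\cY(U,I),\cY(\tilde U,I)\le\eta_0$ on every compact interval $I$ with
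\[
\int_I\int_\Sigma(|u|^r+|\tilde u|^r)\,d\sigma dt\le\eta(K).
\]
By \eqref{mor}, each of the half-lines $t\ge0$ and $t\le0$ is the union of a number, depending only on $K$, of intervals with this property. Applying Proposition \ref{P:diff} successively on them, we obtain \eqref{lip}.

\smallskip
\noindent\emph{Step 5: continuity.} Let $U_0^j\to U_0$ in $\cE$ and $t_j\to t$. By \eqref{lip}, $U^j(t_j)\to U(t)$ in $L^2$, and the energies converge. By \eqref{RR}, $U^j(t_j)\to U(t)$ in $\cE$. This proves both that $U\in C(\R;\cE)$ and that the solution map is continuous.
\end{proof}

\section{Scattering}\label{S:scat}

By time translation, \eqref{lip} holds with any time in place of $0$. We use this freely below.

\begin{proof}[Proof of Theorem \ref{T:scat}]
It suffices to consider $t\to+\infty$.

\smallskip
\noindent\emph{Step 1: convergence in $L^2$.} Let $U_0\in\cE_K$ and $\Phi=|u|^{p-1}u$. Since $2p>r$, conservation of energy and \eqref{mor} give
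\begin{equation}\label{Phi}
\|\Phi\|^2_{L^2_tL^{r'}_x}=\int_\R\|u(t)\|^{2p}_{L^r_x}dt\le C(K).
\end{equation}
By \eqref{duhB} and \eqref{smooth}, $e^{-it\Delta}U(t)$ converges in $H^{-1}$. As it is bounded in $H^1$, it converges to some $U_+\in H^1$ strongly in $L^2$ and weakly in $H^1$. In particular $\|U_+\|_{L^2}=\|U_0\|_{L^2}$. From \eqref{lip} we obtain, for $U_0,\tilde U_0\in\cE_K$,
\begin{equation}\label{bilip}
L(K)^{-1}\|U_0-\tilde U_0\|_{L^2}\le\|U_+-\tilde U_+\|_{L^2}\le L(K)\|U_0-\tilde U_0\|_{L^2}.
\end{equation}
Thus $U_0\mapsto U_+$ is injective.

\smallskip
\noindent\emph{Step 2: surjectivity.} Let $f\in H^1$. By \eqref{smooth}, there are times $t_j\uparrow\infty$ at which $\|e^{it_j\Delta}f\|_{L^r_x}\to0$. Let $U^j$ be the solution with $U^j(t_j)=e^{it_j\Delta}f$, and let $\Phi^j$ be its nonlinearity. Then $E(U^j)\to\frac12\|\nabla f\|^2_{L^2}$, so all the $U^j$ take values in a single set $\cE_K$.

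For $n>j$, conservation of mass, \eqref{duhB} and \eqref{Phi} give
\begin{align*}
\|U^n(t_j)-e^{it_j\Delta}f\|^2_{L^2}&=2\Re\ip f{f-e^{-it_j\Delta}U^n(t_j)}\le2\big|\ip f{\cB(\one_{[t_j,t_n]}\Phi^n)}\big|\\
&\le C(K)\|e^{it\Delta}f\|_{L^2((t_j,\infty);L^r_x)}=:\omega_j^2,
\end{align*}
and $\omega_j\to0$. By \eqref{lip}, $\|U^n(0)-U^j(0)\|_{L^2}\le L(K)\omega_j$. Hence $U^j(0)$ converges in $L^2$ to some $U_0$. By weak lower semicontinuity, $U_0\in\cE_K$ and
\begin{equation}\label{Eless}
E(U_0)\le\tfrac12\|\nabla f\|^2_{L^2}.
\end{equation}
Let $U$ be the solution with datum $U_0$. Letting $n\to\infty$ and using \eqref{lip} again, we get $\|U(t_j)-e^{it_j\Delta}f\|_{L^2}\le\omega_j$. Therefore $U_+=f$.

\smallskip
\noindent\emph{Step 3: convergence in $H^1$.} Let $U$ be any solution. By injectivity, it is the solution constructed in Step 2 from $f=U_+$. Weak convergence and \eqref{Eless} give
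\[
\tfrac12\|\nabla U_+\|^2_{L^2}\le\liminf_{t\to\infty}\tfrac12\|\nabla U(t)\|^2_{L^2}\le\limsup_{t\to\infty}\tfrac12\|\nabla U(t)\|^2_{L^2}\le E(U_0)\le\tfrac12\|\nabla U_+\|^2_{L^2}.
\]
So equality holds throughout. It follows that $e^{-it\Delta}U(t)\to U_+$ strongly in $H^1$, that $\|u(t)\|_{L^r_x}\to0$, and that $E(U_0)=\frac12\|\nabla U_+\|_{L^2}^2$.

Finally, by \eqref{RR}, convergence in $\cE$ is equivalent to convergence in $L^2$ together with convergence of $E$. The analogous statement holds in $H^1$. Hence \eqref{bilip} and the identity for $E(U_0)$ show that $U_0\mapsto U_+$ is a homeomorphism.
\end{proof}

\section{Strong solutions}\label{S:reg}

\begin{proof}[Proof of Theorem \ref{T:reg}]
We take $M=\infty$, and set $f(t)=-\Delta U(t)+N(u(t))\sigma$. This function is continuous with values in the dual of $\cE$, and $f_0=f(0)\in L^2$.

Let $W=U-U_0$ and $v=\max\{|u|,|u_0|\}^{p-1}$. Expanding $E(U_0+W)=E(U_0)$, we find
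\[
0=\Re\ip{f_0}W+\tfrac12\|\nabla W\|^2_{L^2}+\int_0^1\!\int_\Sigma\Re\big[(N(u_0+sw)-N(u_0))\overline w\big]d\sigma ds.
\]
For $\frac34\le s\le1$ we have $\max\{|u_0|,|u_0+sw|\}\ge\frac12\max\{|u_0|,|u|\}$. By \eqref{el1}, the double integral is thus at least $c\int_\Sigma v|w|^2d\sigma$, and so
\[
\int_\Sigma v|w|^2d\sigma\le C\|f_0\|_{L^2}\|W\|_{L^2}.
\]
On the other hand, $i\p_tW+\Delta W=(N(u)-N(u_0))\sigma+f_0$. Pairing with $W$ and using \eqref{el1}, we obtain
\[
\Big|\frac d{dt}\|W\|^2_{L^2}\Big|\le2p\int_\Sigma v|w|^2d\sigma+2\|f_0\|_{L^2}\|W\|_{L^2}\le C\|f_0\|_{L^2}\|W\|_{L^2}.
\]
Hence $\|U(h)-U_0\|_{L^2}\le C|h|\|f_0\|_{L^2}$. Now apply \eqref{lip} to $U$ and $U(\cdot+h)$. This shows that $U$ is Lipschitz on $\R$ with values in $L^2$. Since $i\p_tU=f$, we conclude that $\|f(t)\|_{L^2}\le CL(K)\|f_0\|_{L^2}$ for every $t$.

It remains to use elliptic regularity at a fixed time. We have
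\[
(1-\Delta)U+N(u)\sigma=g,\qquad g=U+f\in L^2.
\]
Test this equation with $\varphi U(|U|^2+\kappa^2)^{-1/2}$, where $0\le\varphi\in C_0^\infty$, take real parts, and let $\kappa\to0$. The surface term is nonnegative, so we obtain Kato's inequality $(1-\Delta)|U|\le|g|$. Therefore $|U|\le R(-1)|g|$, and $\|U\|_{L^\infty}\le C\|g\|_{L^2}$.

Consequently $N(u)$ is bounded in $H^{1/2}(\Sigma)$. Finally, $U=R(-1)g-R(-1)(N(u)\sigma)$, and the single layer potential maps $H^{1/2}(\Sigma)$ boundedly into $H^2(\R^3\setminus\Sigma)$, see \cite{Mc}. All these bounds are uniform in $t$.
\end{proof}

\end{document}
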